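# The maximum genus of locally Cohen–Macaulay curves in projective $n$-space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G_n(d,s)$ be the largest arithmetic genus of a locally Cohen–Macaulay curve of degree $d$ in complex projective $n$-space that lies on no hypersurface of degree less than $s$. For every $n\ge4$ we determine $G_n(d,s)$ up to an error $o(s^n)$, uniformly in the whole range $d\ge s$. The answer differs from the one suggested by space curves: for $d$ proportional to $s$, the Riemann–Roch bound has the wrong leading term. The main step is an asymptotically sharp bound for the Hilbert function of a curve of given degree and genus. We also compute $G_n(s,s)$ exactly when $n\ge5s$.

## 1. Introduction

Halphen's problem asks how large the genus of a curve of given degree can be if the curve satisfies no equation of low degree. For smooth and integral curves see, for instance, [GP, DG]. In this paper a *curve* is a closed subscheme of $\mathbb P^n_{\mathbb C}$ of pure dimension one without embedded points. We write $G_n(d,s)$ for the largest arithmetic genus of a curve of degree $d$ in $\mathbb P^n$ lying on no hypersurface of degree less than $s$. Cones over the curve show that $d\ge s$ is necessary.

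For $n=3$, Beorchia [B] (see also [S1]) proved that
$$
G_3(d,s)\le\begin{cases}(s-1)d+1-\binom{s+2}{3}&\text{if } s\le d\le 2s,\\[2pt] \binom{d-s}{2}-\binom{s-1}{3}&\text{if } d\ge 2s+1.\end{cases}
$$
Sammartano and Schlesinger [SS] showed that equality holds for $d=s$ and for $d\ge 2s-1$, completing a construction of multiple lines begun in [BLS]. For $n\ge4$, the case $s=2$ of non-degenerate curves is studied in [CGN, Na]. We know of no earlier determination of $G_n(d,s)$, even asymptotic, for $n\ge4$ and $s\ge3$.

Beorchia's bound comes from Riemann–Roch and the injectivity of $H^0(\mathcal O_{\mathbb P^3}(s-1))\to H^0(\mathcal O_C(s-1))$. The same count in $\mathbb P^n$ suggests the value $\binom{d-s}{2}-s^n/n!+o(s^n)$. We show that this is false for every $n\ge4$, and we find the correct value. Put
$$
B(y)=ny^{n-1}-(n-1)y^n\quad(0\le y\le1),\qquad B(y)=1\quad(y\ge1),
$$
$$
\kappa(\lambda)=\kappa_n(\lambda)=\sup_{0\le y<1}\frac{1-B(y)}{1-y^2/\lambda^2}\qquad(\lambda\ge1).
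$$

**Theorem 1.1.** *Fix $n\ge4$. As $s\to\infty$, uniformly in $d\ge s$,*
$$
G_n(d,s)=\max_{s\le r\le d}\left\{\binom{d-r}{2}-\kappa_n\!\left(\frac rs\right)\frac{s^n}{n!}\right\}+o(s^n).
$$
*Up to the error term, the maximum is attained by the union of a multiple line and a (possibly empty) plane curve.*

The function $\kappa_3$ is identically $1$, in agreement with [SS]. For $n\ge4$ we have $\kappa_n>1$ everywhere. For example $\kappa_4(1)=(14\sqrt7-34)/3$, and the choice $y=1-1/n$ shows that $\kappa_n(1)$ grows at least linearly in $n$.

**Corollary 1.2.** *Fix $n\ge4$ and let $s\to\infty$. Then $G_n(d,s)=\binom{d-s}{2}-(c+o(1))\,s^n/n!$, where*

1. *$c=\kappa_n(\lambda)$ if $d/s\to\lambda<\infty$;*
2. *$c=1$ if $d/s\to\infty$ and $d/s^{n-1}\to0$;*
3. *$c=\kappa_n(1)$ if $d\ge2s^{n-1}$.*

Theorem 1.1 rests on a result about the Hilbert function $h_C$. For $\lambda,\gamma>0$ put
$$
\Phi(\lambda,\gamma)=\min_{0\le\theta\le1}\big\{B(\lambda\theta)+\gamma(1-\theta^2)\big\}.
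$$

**Theorem 1.3.** *Fix $n\ge4$ and $\lambda,\gamma>0$. Let $k\to\infty$ and $d/k\to\lambda$, and put $N=\binom{n+k}{n}$.*

1. *If $C\subset\mathbb P^n$ are curves of degree $d$ with $-g(C)\le(\gamma+o(1))N$, then $h_C(k)\le(\Phi(\lambda,\gamma)+o(1))N$.*
2. *There are multiple lines $C$ of degree $d$ with $-g(C)\le(\gamma+o(1))N$ and $h_C(k)\ge(\Phi(\lambda,\gamma)-o(1))N$. If $d>k$ and $\gamma\ge\kappa(\lambda)$, they can be chosen so that $h_C(k)=N$ for large $k$.*

Since $\Phi(\lambda,1)<1$, no curve with $d\sim\lambda k$ and $-g\sim N$ has maximal rank when $k$ is large.

These results are asymptotic, and we do not determine the lower order terms. When $n$ is large compared with $s$, the method gives an exact value.

**Theorem 1.4.** *Let $s\ge3$ and $n\ge5s$, and put $E=\left\lceil\frac1{s-1}\left(\binom{n+s-3}{s-1}-1\right)\right\rceil$. Then*
$$G_n(s,s)=1-s-(E-1)\binom s2 .$$

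We now outline the proofs. The function $\kappa$ is easy to see on a primitive multiple line $C$ of degree $\lambda k$ and very negative genus. The forms of degree $k$ that vanish to order $yk$ along the support make up a fraction about $1-B(y)$ of all forms. They restrict into a subspace that makes up a fraction about $1-y^2/\lambda^2$ of $H^0(\mathcal O_C(k))$. So the restriction map can be injective only if $h^0(\mathcal O_C(k))$ is at least about $\kappa(\lambda)N$.

The first task is to show that *every* curve has this obstruction, whatever its support and its nilpotent structure. We use the theorem of Eakin and Sathaye [ES] to replace a nilpotent ideal of $\mathcal O_C$ by two of its elements. A Koszul argument, of the kind used for Briançon–Skoda theorems [LT], carries this over from sheaves to global sections. The quadratic term in $\Phi$ then comes from the growth of modules in two variables.

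The second task is to show that there is no further obstruction. We construct multiple lines that degenerate to many general jets of surfaces. We count the conditions that these jets impose by the stationarity argument of Ådlandsvik, Nenashev and Blomenhofer–Casarotti [A, Ne, BC], applied to a reducible representation.

### Structure of the paper

Section 2 contains preliminaries. Section 3 proves Theorem 1.3(1). Sections 4 and 5 construct the multiple lines of Theorem 1.3(2). Section 6 proves Theorem 1.1 and Corollary 1.2, and Section 7 proves Theorem 1.4.

### Notation

Throughout, $n\ge4$, $m=n-1$ and $S=\mathbb C[z,w,x_1,\dots,x_m]$. We write $\mathbb C[x]=\mathbb C[x_1,\dots,x_m]$ and $t=w/z$, and $L$ is the line $x_1=\dots=x_m=0$. Given $k$, we put
$$
N=\dim S_k,\qquad V_i=\mathbb C[z,w]_{k-i}\otimes\mathbb C[x]_i,\qquad v_i=\dim V_i ,
$$
so that $S_k=\bigoplus_{i=0}^kV_i$. A product of subspaces is the span of the products. Limits in $k$ or $s$ may be taken along any infinite set of integers.

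## 2. Preliminaries

We have $v_i=(k-i+1)\binom{i+n-2}{n-2}$ for $0\le i\le k$, and $B'(y)=n(n-1)y^{n-2}(1-y)$ on $[0,1]$. Comparing sums with integrals gives, for fixed $q\ge1$ and uniformly in $j\ge0$,
$$
\sum_{i\ge j,\ i\equiv j\ (\mathrm{mod}\ q)}v_i=\frac Nq\big(1-B(j/k)+o(1)\big).\tag{2.1}
$$

**Lemma 2.1.** *The function $\kappa$ is non-increasing and Lipschitz with constant $n(n-1)$. Moreover $\kappa>1$, and $\kappa(\lambda)\to1$ as $\lambda\to\infty$.*

*Proof.* We have $1-B(y)\le\binom n2(1-y)^2$ and $1-y^2/\lambda^2\ge1-y$. So the quotient defining $\kappa$ is bounded, and its derivative in $\lambda$ lies in $[-n(n-1),0]$. Since $n\ge4$, we have $B(y)<y^2/\lambda^2$ for small $y>0$. Finally $\kappa(\lambda)\le(1-\lambda^{-2})^{-1}$ for $\lambda>1$. ∎

Given a curve $C$ of degree $d$, choose coordinates so that $C$ misses $\{z=w=0\}$. Then $\pi=(z:w)\colon C\to\mathbb P^1$ is finite and flat, and
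$$
\pi_*\mathcal O_C=\bigoplus_{i=1}^d\mathcal O(-a_i),\qquad a_1\le\dots\le a_d .
$$
The $a_i$ encode the spectrum of $C$ in the sense of [S2].

Let $R$ be the generic fibre of $\pi_*\mathcal O_C$. It is a $\mathbb C(t)$-algebra of dimension $d$, generated by the linear forms divided by $z$. Let $R_a\subseteq R$ be the generic fibre of the sum of the summands with $a_i\le a$. Then $1\in R_0$, and $hR_a\subseteq R_{a+1}$ for $h\in S_1$. An $S_1$-stable subspace containing $1$ is all of $R$. Therefore
$$
R_a\ne R_{a+1}\quad\text{whenever } a\ge0\text{ and }R_a\ne R.\tag{2.2}
$$
In particular $a_i\le i-1$. Since $g(C)=1-d+\sum a_i$, we get
$$
\Delta(C):=\binom{d-1}2-g(C)=\sum_{i=1}^d(i-1-a_i)\ge0.\tag{2.3}
$$
The same inequalities, and the formula $h^0(\mathcal O_C(k))=\sum\max(k+1-a_i,0)$, give
$$
H^1(\mathcal O_C(l))=0\ \text{ for } l\ge d,\qquad h^0(\mathcal O_C(k))\le\binom{k+2}{2}+\Delta(C).\tag{2.4}
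$$

Call a subspace $U\subseteq S_\delta$ *full* if it maps onto $\mathbb C[x]_\delta$ modulo $(z,w)$. Products of full subspaces are full.

**Lemma 2.2.** *In the coordinates above, $(I_C)_d$ is full. If $U\subseteq S_\delta$ is full, then $\dim(S/US)_k\le\sum_{i<\delta}v_i$.*

*Proof.* Let $\xi\in\mathbb C[x]_1$. The Cayley–Hamilton theorem for $\xi\colon\pi_*\mathcal O_C\to\pi_*\mathcal O_C(1)$ gives a form $\xi^d+c_1\xi^{d-1}+\dots+c_d\in I_C$ with $c_i\in\mathbb C[z,w]_i$. The powers $\xi^d$ span $\mathbb C[x]_d$, so $(I_C)_d$ is full. For the second claim, every monomial of $x$-degree at least $\delta$ is congruent modulo $US$ to a form of smaller $x$-degree. ∎

The *multiplicity* of a curve along a component is the length of its local ring at the generic point of that component.

**Lemma 2.3.** *If $C$ is supported on an integral curve $Y$ of degree $\delta$, with multiplicity $e$, then $h_C(k)\le(\delta k+1)e^m$.*

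*Proof.* The symbolic power $I_Y^{(e)}$ is contained in $I_C$. Near a general point, $Y$ is a graph over the $t$-line. Hence a form in $I_Y^{(i)}$ lies in $I_Y^{(i+1)}$ as soon as its derivatives of order $i$ in $x_1,\dots,x_m$ vanish on $Y$. There are at most $e^m$ derivatives of order less than $e$. Each imposes at most $\delta k+1$ conditions on forms of degree $k$. ∎

## 3. The upper bound for the Hilbert function

### 3.1. Reduction to two elements

In this subsection $C$ is a curve of degree at most $d$, and $U\subseteq S_\delta$ is a space of forms with $U^\mu\subseteq I_C$. Let $\mathcal A\subseteq\mathcal O_C$ be the ideal generated by $U$. Put $\Gamma=\bigoplus_lH^0(\mathcal O_C(l))$ and $b=\lceil\sqrt{2d}\,\rceil$.

We use the theorem of Eakin and Sathaye ([ES], see also [Ca]):

> Let $I$ be an ideal in a Noetherian local ring with infinite residue field, and let $i,r\ge1$. If $I^i$ is generated by fewer than $\binom{i+r}{r}$ elements, then $I^i=(\xi_1,\dots,\xi_r)I^{i-1}$ for some $\xi_1,\dots,\xi_r\in I$.

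By Nakayama's lemma, the conclusion is an open condition on the classes of the $\xi_j$ in $I/\mathfrak mI$. So when $I$ is a stalk of $\mathcal A$, it holds for general elements of $U$.

**Lemma 3.1.** *There are $\xi,\eta\in U$ with $\mathcal A^{b+1}=(\xi,\eta)\mathcal A^b$.*

*Proof.* Note that $\binom{b+2}2>d$. At a closed point, the local ring of $C$ is Cohen–Macaulay of dimension one and multiplicity at most $d$, so each of its ideals is generated by $d$ elements. Hence a general pair $(\xi,\eta)$ works at any given closed point.

At a generic point of $C$, the local ring has length at most $d$ and $\mathcal A$ is a proper ideal. So the minimal numbers of generators of $\mathcal A^0,\dots,\mathcal A^b$ add up to at most $d$. Thus some $\mathcal A^i$ with $1\le i\le b$ has at most $i$ generators. It follows that $\mathcal A^{b+1}=\xi\mathcal A^b$ at the generic points, for general $\xi$.

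Let $\Sigma$ be the set of points at which $\mathcal A^{b+1}=\xi\mathcal A^b$ fails for every $\xi\in U$. It is finite. For a general $\xi$, this equality fails on a finite set $\Sigma'\supseteq\Sigma$. Now choose a general $\eta$. The pair $(\xi,\eta)$ works on $\Sigma$, and $\eta$ alone works on $\Sigma'\setminus\Sigma$. ∎

Fix such $\xi,\eta$, and let $\mathfrak q\subseteq U$ be their span. The next lemma passes from sheaves to global sections, with a loss that is small when $c$ is much larger than $b$.

**Lemma 3.2.** *Let $c>b$ and $W=\bigoplus_{l\ge c\delta+d}H^0(\mathcal A^c(l))\subseteq\Gamma$. Then $U^cW\subseteq\mathfrak q^{c-b}W$.*

*Proof.* Let $g_1,g_2,\dots$ be the monomials of degree $c-b$ in $\xi,\eta$, so that $\mathcal A^c=\sum g_i\mathcal A^b$. Cover $C$ by the affine open sets $C_0=\{z\ne0\}$ and $C_1=\{w\ne0\}$.

Let $f\in U^c$ and $f'\in H^0(\mathcal A^c(l))$, with $l\ge c\delta+d$. Write
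$$
f=\sum_i g_i\alpha_i^\nu\ \text{ on }C_\nu\quad(\nu=0,1),\qquad f'=\sum_j g_j\beta_j\ \text{ on }C_0\cap C_1,
$$
where the $\alpha_i^\nu$ are sections of $\mathcal A^b(b\delta)$ and the $\beta_j$ are sections of $\mathcal A^b(l-c\delta+b\delta)$. Put $\sigma_i=\alpha_i^0-\alpha_i^1$ and $\omega_{ij}=\sigma_i\beta_j-\sigma_j\beta_i$. Since $\sum g_j\sigma_j=0$, we have
$$\sum_jg_j\omega_{ij}=\sigma_if'.$$

The $\omega_{ij}$ are sections of $\mathcal A^{2b}(2b\delta+l-c\delta)$ on $C_0\cap C_1$. This sheaf is a quotient of a sum of copies of $\mathcal O_C(l-c\delta)$, so its $H^1$ vanishes by (2.4). Hence $\omega_{ij}=\omega_{ij}^0-\omega_{ij}^1$ for sections $\omega^\nu_{ij}$ of the same sheaf on $C_\nu$, which we may take skew-symmetric in $i,j$.

The sections $\alpha_i^\nu f'-\sum_jg_j\omega_{ij}^\nu$ agree on $C_0\cap C_1$. They define elements $f_i\in H^0(\mathcal A^{c+b}(l+b\delta))\subseteq W$. By skew-symmetry, $\sum g_if_i=ff'$. ∎

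**Lemma 3.3.** *For integers $0\le i\le\mu$, $\Lambda>\mu\delta$ and $l$, we have*
$$
\dim(\mathfrak q^i\Gamma)_l\le\Big(1-\frac{i^2}{\mu^2}\Big)\,\frac{\Lambda+\mu\delta}{\Lambda-\mu\delta}\,\dim\Gamma_{l+\Lambda+\mu\delta}.
$$

*Proof.* Let $P$ be a finitely generated graded module over a polynomial ring in two variables, generated in degree $0$. We claim that $\dim P_j/(j+1)$ is non-increasing. By filtering $P$ we may assume that it is cyclic. Then its Hilbert function equals $j+1$ until the first relation occurs, and is non-increasing afterwards. This proves the claim.

If moreover $P_\mu=0$, it follows that
$$
\sum_{j\ge i}\dim P_j\le\Big(1-\frac{i(i+1)}{\mu(\mu+1)}\Big)\dim P\le\Big(1-\frac{i^2}{\mu^2}\Big)\dim P .
$$
Apply this to $P=\bigoplus_j(\mathfrak q^j\Gamma/\mathfrak q^{j+1}\Gamma)_{e+j\delta}$, and sum over $l\le e<l+\Lambda$. Since $\mathfrak q^\mu\Gamma=0$, we obtain
$$
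\sum_{e=l+\mu\delta}^{l+\Lambda-1}\dim(\mathfrak q^i\Gamma)_e\le\Big(1-\frac{i^2}{\mu^2}\Big)\sum_{e=l}^{l+\Lambda+\mu\delta-1}\dim\Gamma_e .
$$
Multiplication by $z$ is injective on $\Gamma$, so the terms of both sums are non-decreasing in $e$. The lemma follows. ∎

### 3.2. Proof of Theorem 1.3(1)

Fix $\theta\in[0,1]$ and $\varepsilon>0$.

**Step 1: components of small multiplicity.** Write $C=C'\cup C''$, where $C'$ is the union of the primary components of multiplicity at least $\varepsilon d$, and $C''$ is the union of the others. By Lemma 2.3,
$$
h_C(k)\le h_{C'}(k)+2kd(\varepsilon d)^{m-1}=h_{C'}(k)+O(\varepsilon^{m-1}N),\tag{3.1}
$$
with an implied constant independent of $\varepsilon$. We may assume that $C'$ is not empty.

A general cone over $C''$, of degree $\deg C''$, contains no component of $C'$. Hence $C'\cap C''$ has length at most $\deg C'\cdot\deg C''$. Together with (2.3) for $C''$, this gives
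$$
\chi(\mathcal O_{C'})=\chi(\mathcal O_C)-\chi(\mathcal O_{C''})+\operatorname{length}(C'\cap C'')\le\chi(\mathcal O_C)+d^2\le(\gamma+o(1))N.\tag{3.2}
$$

**Step 2: the space $U$.** Let $Y_a$ be the reduced components of $C'$, with degrees $\delta_a$ and multiplicities $e_a$. Then $\sum\delta_a\le1/\varepsilon$. Put
$$
\mu=\lceil k^{3/4}\rceil,\qquad U=\prod_a\big((I_{Y_a})_{\delta_a}\big)^{\lceil e_a/\mu\rceil}\subseteq S_\delta,\qquad\delta=\sum_a\delta_a\lceil e_a/\mu\rceil .
$$
The space $U$ is full by Lemma 2.2. We have $U^\mu\subseteq I_{C'}$, because this can be checked at the generic points. Also $\mu\delta\le d+\mu/\varepsilon=(\lambda+o(1))k$.

**Step 3: the estimate.** Apply Subsection 3.1 to $C'$ and $U$, with
$$
c=\lceil k^{2/3}\rceil,\qquad p=\lfloor\theta\mu/c\rfloor,\qquad j=(p+1)c,\qquad i=p(c-b).
$$
Since $b=o(c)$ and $c=o(\mu)$, both $i/\mu$ and $j/\mu$ tend to $\theta$. In particular $j\delta\le(\lambda\theta+o(1))k$. By Lemma 2.2 and (2.1),
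$$
\dim(S/U^jS)_k\le(B(\lambda\theta)+o(1))N.\tag{3.3}
$$

The image of $z^dU^cS$ in $\Gamma$ lies in $W$. Applying Lemma 3.2 $p$ times, we see that the image of $z^dU^jS$ lies in $\mathfrak q^i\Gamma$. So the image of $(U^jS)_k$ in $\Gamma_k$ has dimension at most $\dim(\mathfrak q^i\Gamma)_{k+d}$. By Lemma 3.3 with $\Lambda=k^2$, and by (2.4), this is at most
$$
(1-\theta^2+o(1))\big(\chi(\mathcal O_{C'})+O(k^3)\big).
$$
Since $k^3=o(N)$, (3.2) and (3.3) now give
$$h_{C'}(k)\le\big(B(\lambda\theta)+\gamma(1-\theta^2)+o(1)\big)N.$$
As $\varepsilon$ and $\theta$ are arbitrary, (3.1) finishes the proof. ∎

## 4. Construction of multiple lines

Let $d\ge2$, and let $\mathcal L$ be a line bundle on $L=\mathbb P^1$. Let $X$ be the relative spectrum of the algebra $\bigoplus_{i<d}\mathcal L^{i}u^i$, in which $u^d=0$. Let $\mathcal O_X(1)$ be the pull-back of $\mathcal O_L(1)$.

**Lemma 4.1.** *Let $\varphi\colon S\to\bigoplus_kH^0(\mathcal O_X(k))$ be a homomorphism of graded algebras whose reduction modulo $u$ is the restriction to $L$. Suppose that the coefficient of $u$ in some $\varphi(x_l)$ is nonzero. Then $\ker\varphi$ is the ideal of a curve $C$ of degree $d$ supported on $L$, and*
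$$\chi(\mathcal O_C)\le d+\binom d2\deg\mathcal L .$$

*Proof.* The homomorphism defines a finite morphism $X\to\mathbb P^n$. Let $C$ be its scheme-theoretic image. Then $\mathcal O_C$ is a subsheaf of the direct image of $\mathcal O_X$, so $C$ has no embedded points.

At the generic point, the local ring of $C$ is a subring of $\mathbb C(t)[u]/(u^d)$. It maps onto the residue field and contains a generator of the maximal ideal, so it is the whole ring. Hence $\deg C=d$ and $\chi(\mathcal O_C)\le\chi(\mathcal O_X)=\sum_{i<d}(i\deg\mathcal L+1)$. ∎

We produce $\varphi$ from local data. For an integer $Q\ge1$, consider the algebra
$$
A=\bigoplus_{i<d}A_i\subseteq\mathbb C[T,u]/(u^d),\qquad A_i=\mathbb C[T]_{\le iQ}\,u^i .
$$
It defines an infinitesimal neighbourhood of the vertex in the cone over a rational normal curve of degree $Q$.

A *jet* is an algebra homomorphism $\alpha\colon S\to A$ such that $\alpha(z)$ is a unit and the $\alpha(x_l)$ have zero constant term. Its *centre* is the constant term of $\alpha(w)/\alpha(z)$. Dividing the images of all the variables by $\alpha(z)$ does not change $S_k\cap\ker\alpha$, so we may normalize $\alpha(z)=1$.

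Let $\alpha_1,\dots,\alpha_M$ be normalized jets with distinct centres $t_p$. Write
$$\alpha_p(w)=t_p+f_{p0}(T,u),\qquad \alpha_p(x_l)=f_{pl}(T,u).$$
For $\tau\in\mathbb C^*$ put
$$
T_p=\frac{\tau}{t-t_p},\qquad F_l=\sum_{p=1}^Mf_{pl}(T_p,uT_p)\quad(0\le l\le m),\qquad \mathcal L=\mathcal O_L\Big((Q+1)\sum_p[t_p]\Big).
$$
The coefficient of $u^i$ in $f_{pl}(T_p,uT_p)$ is a polynomial of degree at most $i(Q+1)$ in $T_p$, so it is a section of $\mathcal L^i$. Hence $F_l\in H^0(\mathcal O_X)$, and we define
$$
\varphi_\tau(z)=z,\qquad\varphi_\tau(w)=w+zF_0,\qquad\varphi_\tau(x_l)=zF_l .\tag{4.1}
$$
If the coefficient of $u$ in $\alpha_1(x_1)$ is nonzero, then the coefficient of $u$ in $F_1$ has a pole at $t_1$. In that case Lemma 4.1 applies, with $\deg\mathcal L=M(Q+1)$.

**Proposition 4.2.** *For any subspace $V\subseteq S_k$ and general $\tau$,*
$$\dim(V\cap\ker\varphi_\tau)\le\dim\big(V\cap\ker\alpha_1\cap\dots\cap\ker\alpha_M\big).$$

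*Proof.* Regard $\tau$ as an indeterminate and set $z=1$. The kernel of
$$\varphi_\tau\colon V\otimes\mathbb C[\tau]\to\mathbb C(\tau,t)[u]/(u^d)$$
is a saturated submodule. So its reduction modulo $\tau$ is a subspace of $V$ with the same dimension as the kernel at a general value of $\tau$.

Let $G_\tau$ belong to this submodule, and fix $p$. In the identity $\varphi_\tau(G_\tau)=0$, replace $t$ by $t_p+\tau/T$ and $u$ by $u/T$. Then $(T_p,uT_p)$ becomes $(T,u)$. For $p'\ne p$, the function $T_{p'}$ becomes $\tau/(t_p-t_{p'}+\tau/T)$, which is regular and vanishes at $\tau=0$. Setting $\tau=0$ gives $\alpha_p(G_0)=0$. ∎

## 5. Conditions imposed by general jets

### 5.1. A stationarity lemma

The exchange argument in the next lemma is due to [A, Ne, BC]. We need a version that allows reducible representations.

**Lemma 5.1.** *Let $V,V'$ be finite-dimensional vector spaces with $\dim V'\le\omega$. Let $\mathcal G\subseteq\operatorname{Hom}(V,V')$ be an irreducible subvariety, stable under a group $G\subseteq GL(V)$. For a subspace $K\subseteq V$, let $\rho(K)$ be the maximum of $\dim\alpha(K)$ over $\alpha\in\mathcal G$.*

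*Then for every $M\ge1$ there is a $G$-stable subspace $K$ such that the common kernel of $M+\omega$ general members of $\mathcal G$ has dimension at most $\dim K-M\rho(K)$.*

*Proof.* Let $Z(\alpha_1,\dots,\alpha_p)$ denote the common kernel, and let $\nu_p$ be its dimension for general $\alpha_i$. For general $\alpha,\alpha_i$ we have
$$r_p:=\nu_{p-1}-\nu_p=\dim\alpha\big(Z(\alpha_1,\dots,\alpha_{p-1})\big).$$
These numbers are non-increasing and lie in $[0,\omega]$. Hence $r_p=r_{p+1}$ for some $p$ with $M\le p\le M+\omega$. For this $p$, and for general members of $\mathcal G$,
$$
\alpha\big(Z(\alpha_1,\dots,\alpha_{p-1})\big)=\alpha\big(Z(\alpha_1,\dots,\alpha_p)\big)=\alpha\big(Z(\alpha_2,\dots,\alpha_p)\big).
$$
Exchanging the $\alpha_i$ one at a time, we see that this subspace depends only on $\alpha$. Call it $I(\alpha)$. Then $I$ is a $G$-invariant rational map from $\mathcal G$ to a Grassmannian. Let $\mathcal G^\circ$ be its domain, and put
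$$K=\bigcap_{\alpha\in\mathcal G^\circ}\alpha^{-1}(I(\alpha)).$$

The subspace $K$ is $G$-stable. It contains $Z(\alpha_1,\dots,\alpha_{p-1})$ for general $\alpha_i$, because the condition $\alpha(Z)\subseteq I(\alpha)$ is closed on $\mathcal G^\circ$. Thus $\rho(K)=r_p$.

The map $(\alpha_1,\dots,\alpha_p)\colon K\to\bigoplus_iI(\alpha_i)$ is onto, since the common kernel of the $\alpha_j$ with $j\ne i$ maps onto the $i$-th summand. Its kernel is $Z(\alpha_1,\dots,\alpha_p)$. Therefore
$$\nu_{M+\omega}\le\nu_p=\dim K-p\rho(K)\le\dim K-M\rho(K).\qquad∎$$

### 5.2. The rank of one jet

For $n=4$, the number $\omega=\dim A$ of additional jets would change the leading term of the genus. We reduce it by using jets with a cyclic symmetry.

Fix $Q,q\ge2$. For a residue class $r$ modulo $q$, put
$$V^{[r]}=\bigoplus_{i\equiv r}V_i,\qquad A^{[r]}=\bigoplus_{i\equiv r}A_i.$$
Let $\mathcal J$ be the affine space of algebra homomorphisms $\alpha\colon S\to A$ with $\alpha(z),\alpha(w)\in A^{[0]}$ and $\alpha(x_l)\in A^{[1]}$. Its general member is a jet, and every member maps $V^{[r]}$ into $A^{[r]}$.

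The family $\mathcal J$ is stable under $G=GL_2\times GL_m$. The $V_i$ are irreducible and pairwise non-isomorphic $G$-modules. So the $G$-stable subspaces of $S_k$ are the sums $K=\bigoplus_{i\in J}V_i$ with $J\subseteq\{0,\dots,k\}$.

To bound $\rho(K)$ from below, we use the following member $\alpha_0$ of $\mathcal J$:
$$
z\mapsto1,\quad w\mapsto u^q,\quad x_1\mapsto u,\quad x_2\mapsto uT,\quad x_3\mapsto uT^Q+u^{q+1}T^{(q+1)Q},\quad x_l\mapsto0\ \ (l>3).
$$
For $0\le l<d$, let $\rho_l$ be the dimension of the projection to $A_l$ of $\alpha_0(K)\cap\bigoplus_{i\ge l}A_i$. Then $\rho(K)\ge\sum_l\rho_l$.

**Lemma 5.2.** *Let $K=\bigoplus_{i\in J}V_i$ and $l<d$.*

1. *If $l\in J$, then $\rho_l\ge\max\{1,Q(l-Q)\}$.*
2. *If $l=j+qa$, where $j\in J$, $0\le a\le k-j$ and $(a+1)Q+q+1\le j$, then $\rho_l\ge Q\big(l-(a+1)Q\big)$.*

*Proof.* The term of lowest order in $u$ of $\alpha_0(x_1^{e_1}x_2^{e_2}x_3^{e_3})$ is $u^{e_1+e_2+e_3}T^{e_2+Qe_3}$. So the lowest terms of the monomials of degree $i$ in $x_1,x_2,x_3$ include $u^i$, and all $u^iT^e$ with $0\le e\le Q(i-Q)$. This proves (1).

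For (2), put $f=x_1^{Q-1}x_3-x_2^Q$, so that $\alpha_0(f)=u^{Q+q}T^{(q+1)Q}$. For $0\le c\le a$, multiply $z^{k-j-a+c}w^{a-c}f^c$ by the monomials of degree $j-cQ$ in $x_1,x_2,x_3$. The products lie in $V_j$. The lowest terms of their images include all $u^lT^e$ with
$$
c(q+1)Q\le e\le c(q+1)Q+Q\big(j-(c+1)Q\big).
$$
Consecutive intervals overlap, because $j-(c+1)Q\ge q+1$. The first begins at $0$, and the last reaches at least $Q(l-(a+1)Q)$. ∎

### 5.3. Proof of Theorem 1.3(2)

Let $\varepsilon>0$ be small in terms of $n,\lambda,\gamma$. Fix an integer $Q\ge1/\varepsilon$. Then fix an integer $q\ge(4\lambda+1)Q/\varepsilon$ so large that
$$Q(Q+1)d^4/q\le\varepsilon N\quad\text{for large }k.\tag{5.1}$$
This is possible because $n\ge4$. From now on $k$ is large in terms of these constants. Put
$$
M=\left\lceil\frac{2(\gamma+\varepsilon)N}{(1-2\varepsilon)Qd^2}\right\rceil,\qquad\omega=\max_r\dim A^{[r]}\le Qd\Big(\frac dq+1\Big).
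$$
Then $MQ\ge c_1k^{n-2}$, where $c_1>0$ depends only on $n,\lambda,\gamma$.

Call an index $i\in\{0,\dots,k\}$ *inner* if $\varepsilon k\le i\le(1-\varepsilon)k$, and *outer* otherwise. Let $K=\bigoplus_{i\in J}V_i$, where $J$ lies in one residue class modulo $q$.

**Step 1.** *If $i\in J$ is outer and $i<d$, then $v_i\le M\rho_i$.*

If $i<2Q$, then $v_i=O(k)$, while $\rho_i\ge1$ and $M\ge c_1k^2/Q$. If $i\ge2Q$, then $M\rho_i\ge MQi/2\ge c_1k^{n-2}i/2$ by Lemma 5.2(1). On the other hand, since $i$ is outer and $n\ge4$,
$$v_i\le(k-i+1)(i+1)^{n-2}\le c_2\,\varepsilon k^{n-2}i,$$
where $c_2$ depends only on $n$. So it suffices that $c_2\varepsilon\le c_1/2$.

**Step 2.** *If $j\in J$ is inner, then $\rho_l\ge(1-2\varepsilon)Ql$ for all $l\equiv j\pmod q$ with $j\le l<d$.*

Write $l=j+qa$. Then $a\le d/q\le\varepsilon k/(2Q)$, so the hypotheses of Lemma 5.2(2) hold. Moreover $(a+1)Q\le lQ/q+Q\le2\varepsilon l$.

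**Step 3: the common kernel.** Let $j$ be the least element of $J$ that is inner or is at least $d$. If there is none, then $\dim K-M\rho(K)\le0$ by Step 1. Otherwise put $y=j/k$. Steps 1 and 2 and formula (2.1) give
$$
\begin{aligned}
\dim K-M\rho(K)&\le\sum_{i\ge j,\ i\equiv j}v_i-(1-2\varepsilon)MQ\sum_{j\le l<d,\ l\equiv j}l\\
&\le\frac Nq\Big(1-B(y)-(\gamma+\varepsilon)\max\{0,1-y^2/\lambda^2\}+o(1)\Big),
\end{aligned}\tag{5.2}
$$
uniformly in $J$. In both cases $\dim K-M\rho(K)\le(1-\Phi(\lambda,\gamma)+o(1))N/q$.

Suppose moreover that $d>k$ and $\gamma\ge\kappa(\lambda)$. Then $j$, if it exists, is inner, so $1-y^2/\lambda^2\ge\varepsilon$. The last bracket in (5.2) is then at most $-\varepsilon^2+o(1)$. So $\dim K-M\rho(K)\le0$ for all $K$.

Apply Lemma 5.1 to the closure of the image of $\mathcal J$ in $\operatorname{Hom}(V^{[r]},A^{[r]})$, and sum over the $q$ classes $r$. The common kernel in $S_k$ of $M+\omega$ general members of $\mathcal J$ has dimension at most $(1-\Phi(\lambda,\gamma)+o(1))N$. It is zero if $d>k$ and $\gamma\ge\kappa(\lambda)$.

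**Step 4: the curve.** By Proposition 4.2 and Lemma 4.1, these jets give a multiple line $C$ of degree $d$ such that $\dim(I_C)_k$ obeys the same bounds. By (5.1),
$$
\chi(\mathcal O_C)\le d+(M+\omega)(Q+1)\binom d2\le\left(\frac{(\gamma+\varepsilon)(1+\varepsilon)}{1-2\varepsilon}+\varepsilon+o(1)\right)N .
$$
Letting $\varepsilon$ tend to zero sufficiently slowly with $k$ completes the proof. ∎

## 6. The maximum genus

### 6.1. Curves of large genus

The next lemma says that a curve of large genus lies mostly in a hyperplane. Results of this kind go back to Schlesinger's work on the spectrum [S1, S2]. We give a direct proof of the form we need, in the notation of Section 2.

**Lemma 6.1.** *For every curve $C$ of degree $d$ there is a nonzero linear form $h$ with*
$$\dim_{\mathbb C(t)}hR\le6+6\Delta(C)/d.$$

*Proof.* Put $n_a=\dim R_a/R_{a-1}$. Let $a$ be the least positive integer with $n_a=n_{a+1}=1$. If there is none, let $a=\max(a_d,0)$. Put $e=\dim R_a$.

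We first find $h$ with $\dim hR\le e$. In the second case $e=d$, and any $h$ will do. In the first case, a linear form induces a map $\mathcal O(-a)\to\mathcal O(-a-1)\otimes\mathcal O(1)$ between the corresponding summands, and this map is a scalar. Hence the forms preserving $R_a$ make up a subspace $H\subseteq S_1$ of codimension at most one. It contains $z$ and $w$, and it is proper because $R_a\neq R$.

Choose $x\in S_1\setminus H$ and $h'\in H\setminus\langle z,w\rangle$. Put $E_j=R_a+xR_a+\dots+x^jR_a$. These spaces are $H$-stable, so their union is $R$. We have $\dim E_1/E_0=1$, and $x$ maps $E_j/E_{j-1}$ onto $E_{j+1}/E_j$. Therefore the chain $E_0\subset\dots\subset E_{d-e}=R$ has one-dimensional steps.

Let $\ell\colon R\to\mathbb C(t)$ be a functional with kernel $E_{d-e-1}$. Then $\ell(h'v)=c\,\ell(v)$ for all $v$, where $c$ is a rational section of $\mathcal O_{\mathbb P^1}(1)$. It is a root of the characteristic polynomial of $h'$, so it has no poles and lies in $\langle z,w\rangle$. Put $h=h'-c\ne0$.

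The functionals $v\mapsto\ell(x^jv)$, for $0\le j<d-e$, all vanish on $hR$. They are independent, since the $j$-th vanishes on $E_{d-e-1-j}$ but not on $E_{d-e-j}$. Hence $\dim hR\le e$.

It remains to bound $e$. By (2.2) and the choice of $a$, we have $n_j+n_{j+1}\ge3$ for $1\le j<a$. So if $i\le e$ and $a_i\ge1$, then
$$i\ge2+n_1+\dots+n_{a_i-1}\ge\tfrac32a_i.$$
Thus $a_i\le2i/3$ for all $i\le e$. For $i>e$, (2.2) gives $a_i\le a_e+(i-e)\le i-e/3$. In all cases $i-a_i\ge\min(i,e)/3\ge ie/(3d)$. Summing over $i$ and using (2.3), we get $\Delta(C)+d\ge ed/6$. ∎

### 6.2. Proof of Theorem 1.1

Put $\nu=s^n/n!$ and $k=s-1$, so that $N\sim\nu$. Let $\Psi$ be the maximum in the statement. We must show that $G_n(d,s)-\Psi=o(\nu)$ along every sequence of pairs $d\ge s$ with $s\to\infty$. We may pass to subsequences freely.

**The lower bound.** Let $r$ attain the maximum $\Psi$. Fix an integer $\Lambda\ge1$ and put $r'=\min(r,\Lambda s)$. We may assume that $r'/s$ converges. By Theorem 1.3(2) and Lemma 2.1, there is a curve $Y$ of degree $r'$, supported on $L$ and lying on no hypersurface of degree $s-1$, with
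$$g(Y)\ge-(\kappa(r'/s)+o(1))\nu .$$

If $r'=d$, let $C=Y$. Otherwise let $C=Y\cup P$, where $P$ is a curve of degree $d-r'$ in a plane through $L$, and $L\not\subseteq P$. Then $Y\cap P$ has length at least $d-r'$. In both cases
$$
g(C)\ge g(Y)+\binom{d-r'}{2}\ge\Psi-\big(\kappa(\Lambda)-1+o(1)\big)\nu .
$$
Since $\kappa(\Lambda)\to1$, we conclude that $G_n(d,s)\ge\Psi-o(\nu)$.

**The upper bound.** Let $C$ be a curve of degree $d$ and genus $G_n(d,s)$ that lies on no hypersurface of degree $s-1$. We may assume that one of the following three cases occurs.

*Case 1: $d/s\to\lambda<\infty$.* Suppose that $-g(C)\le\gamma N$ along a subsequence, where $0<\gamma<\kappa(\lambda)$. The definition of $\kappa$ gives $\Phi(\lambda,\gamma)<1$. So Theorem 1.3(1) contradicts $h_C(k)=N$. Hence
$$g(C)\le-(\kappa(\lambda)-o(1))\nu .\tag{6.1}$$
Taking $r=d$ in the definition of $\Psi$, we get $g(C)\le\Psi+o(\nu)$.

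*Case 2: $d/s\to\infty$ and $sd=o(\nu)$.* Since $h^0(\mathcal O_C(k))\ge N$, (2.4) gives
$$g(C)\le\binom{d-1}2-\nu+o(\nu).$$
Taking $r=\Lambda s$ shows that $\Psi\ge\binom{d-1}2-\kappa(\Lambda)\nu-o(\nu)$ for every fixed integer $\Lambda\geq1$. Hence $g(C)\le\Psi+o(\nu)$.

*Case 3: $d/s^{n-1}$ is bounded below by a positive constant.* The lower bound gives $g(C)\ge\binom{d-s}2-O(\nu)$. Thus $\Delta(C)\le sd+O(\nu)=O(sd)$.

Let $h$ be as in Lemma 6.1, and let $Z=C\cap\{h=0\}$. There is an exact sequence
$$0\to\mathcal O_Y(-1)\xrightarrow{\ h\ }\mathcal O_C\to\mathcal O_Z\to0,$$
where $Y$ is a curve of degree $\dim hR=O(s)$. The curve $Y$ lies on no hypersurface of degree $s-2$. So $r=\deg Y+1$ satisfies $s\le r\le d$ for large $s$, and we may assume that $r/s$ converges.

The argument for (6.1), with $s-1$ in place of $s$, gives $g(Y)\le-(\kappa(r/s)-o(1))\nu$. The scheme $Z$ has degree $d-r+1$. Removing its embedded and isolated points can only raise its genus, so $g(Z)\le\binom{d-r}2$ by (2.3). Therefore
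$$
g(C)=g(Z)+g(Y)+\deg Y-1\le\binom{d-r}2-\kappa(r/s)\nu+o(\nu)\le\Psi+o(\nu).\qquad∎
$$

*Proof of Corollary 1.2.* In (1) the binomial terms are $O(s^2)$, and $\kappa$ is continuous and non-increasing. Statement (2) follows from the estimates of Case 2, since $\binom{d-1}{2}-\binom{d-s}{2}\le sd=o(\nu)$. In (3), for $s\le r\le d$, Lemma 2.1 gives
$$
\binom{d-s}2-\binom{d-r}2\ge\frac{(r-s)(d-s-1)}2\ge\frac{(r-s)s^{n-1}}{(n-2)!}\ge\big(\kappa(1)-\kappa(r/s)\big)\nu .
$$
So the maximum is attained at $r=s$. ∎

## 7. The case $d=s$ and $n\ge5s$

In this section we prove Theorem 1.4. Put $k=s-1\ge2$. Then $m\ge5k+4$, and $E$ is the least integer with $kE+1\ge\dim\mathbb C[x]_k$.

**The upper bound.** Let $C$ have degree $s$ and lie on no hypersurface of degree $k$. Let $Y_a$ be its reduced components, with degrees $\delta_a$ and multiplicities $e_a$. If $f_a\in I_{Y_a}$, then $\prod f_a^{e_a}\in I_C$.

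We can always choose $f_a\ne0$ of degree $\delta_a$. If $\delta_a\ge2$, we can choose it of degree $\delta_a-1$, using a cone whose vertex meets $Y_a$. So all the $Y_a$ are lines. Two of them would lie in a common hyperplane $h=0$, and we could replace $f_1^{e_1}f_2^{e_2}$ by $h^{\max(e_1,e_2)}$. So $C$ is supported on one line, which we take to be $L$.

We use the filtration of Bănică and Forster [BF]. Let $\mathcal M_i\subseteq\mathcal O_C$ be the ideal of sections that lie in $I_L^i\mathcal O_C$ at the generic point. Since $I_L^k\not\subseteq I_C$ and $\deg C=k+1$, the quotients $\mathcal L_i=\mathcal M_i/\mathcal M_{i+1}$ for $0\le i\le k$ are line bundles on $L$, and $\mathcal M_{k+1}=0$. Multiplication gives nonzero maps $\mathcal L_1^{\otimes i}\to\mathcal L_i$.

Write $\mathcal L_1=\mathcal O(e-1)$. The injection $\mathbb C[x]_k\to H^0(\mathcal O_C(k))$ factors through $H^0(\mathcal L_1^{\otimes k}(k))=H^0(\mathcal O_L(ke))$. Hence $e\ge E$, and
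$$\chi(\mathcal O_C)\ge\sum_{i=0}^k\big(i(E-1)+1\big)=s+(E-1)\binom s2 .$$

**The construction.** Take general forms $f_1,\dots,f_m\in\mathbb C[z,w]_E$. Apply Lemma 4.1 with $d=s$, $\mathcal L=\mathcal O(E-1)$, and
$$\varphi(z)=z,\qquad\varphi(w)=w,\qquad\varphi(x_l)=f_lu.$$
It suffices to show that $\varphi$ is injective on $S_k$. The space $V_i$ maps to the coefficient of $u^i$, and injectivity on $V_i$ is an open condition on the $f_l$. So we may treat each $i$ separately. The case $i=0$ is clear.

Put $a=\dim\mathbb C[x]_{k-1}$. Then $a\ge km/2$, and $\dim\mathbb C[x]_k=a(k+m-1)/k\ge6a$. Hence $E\ge(6a-1)/k\ge m$.

For $i=k$ we use the maximal rank theorem for rational curves ([BE], see also [La]). It states that for a general rational curve of degree $E\ge r$ in $\mathbb P^r$, $r\ge4$, all the maps $H^0(\mathcal O_{\mathbb P^r}(k))\to H^0(\mathcal O_{\mathbb P^1}(kE))$ have maximal rank. With $r=m-1$, this gives injectivity on $V_k$.

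Now let $1\le i<k$, and take $Q=1$. Consider the homomorphisms $\alpha\colon S\to A$ with $\alpha(z),\alpha(w)\in\mathbb C$ and $\alpha(x_l)\in A_1$. A general one maps the irreducible $GL_2\times GL_m$-module $V_i$ onto $A_i$, which has dimension $i+1$. By Lemma 5.1,
$$M=\lceil v_i/(i+1)\rceil+i+1$$
general jets of this kind have no common kernel in $V_i$.

For these jets, (4.1) has $F_0=0$, and each $F_l$ with $l\geq 1$ is $u$ times a rational function with at most double poles at the $M$ centres. Apply Proposition 4.2 and clear denominators. This gives forms $f_l$ of degree $2M$ for which the substitution $x_l\mapsto f_l$ is injective on $V_i$. If $2M\le E$, multiplying them by $z^{E-2M}$ gives the required forms of degree $E$.

It remains to check that $2M\le E$. For $i\le k-2$, the ratio of $v_{i+1}/(i+2)$ to $v_i/(i+1)$ is
$$\frac{k-i}{k-i+1}\cdot\frac{i+m}{i+2}\ge1.$$
So $v_i/(i+1)\le v_{k-1}/k=2a/k$ for all $i<k$. Since $2a\ge km\ge2k^2+2k+1$, we obtain
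$$2M\le\frac{4a}k+2k+2\le\frac{6a-1}k\le E.\qquad∎$$
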